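\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Length spaces, $\mathbb{R}$-trees, and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berestovski\u\i\ and Plaut that every
(complete) length space is the metric quotient of a (complete)
$\mathbb{R}$-tree by a free isometric action of a locally free group, with a
light quotient map. The proof consists of gluing trees at points and taking
completions. It uses no reduction of paths, homotopy theory or dimension
theory, and the group it produces is actually free. For a non-trivial complete
separable length space, the tree may be taken to be the universal
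$\mathbb{R}$-tree $A_{\mathfrak{c}}$.

MSC Classification: 20E08; 20F65, 53C23, 54F50
\end{abstract}

\keywords{length space, $\mathbb{R}$-tree, free group, submetry, light map}
\maketitle

\section{Introduction and Main Results}

In a \textit{length space}, the distance between two points is the infimum of
the lengths $L(c)$ of the paths $c$ joining them. The space is
\textit{geodesic} when this infimum is always attained, and it is an
$\mathbb{R}$\textit{-tree} when, in addition, no subset is homeomorphic to a
circle. Let $\phi:Y\rightarrow X$ be a surjection of metric spaces. It is a
\textit{weak submetry} if it takes the open ball $B(p,r)$ onto $B(\phi(p),r)$
for all $p$ and $r$, and a \textit{submetry} if the same holds for closed
balls. It is a \textit{metric quotient} if the fibers over any $x,y\in X$ are
at Hausdorff distance $d(x,y)$, and it is \textit{light} if its fibers are
totally disconnected. All spaces are assumed non-empty.

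\begin{theorem}
\label{main}For every length space $X$ there are an $\mathbb{R}$-tree $T$, a
free group $\Gamma\subset \mathrm{Isom}(T)$ acting freely on $T$, and a metric
quotient $\phi:T\rightarrow X$ whose fibers are the orbits of $\Gamma$. The map
$\phi$ is light and is a weak submetry, hence open. If $X$ is geodesic then
$\phi$ is a submetry, and if $X$ is complete then so is $T$.
\end{theorem}

With ``locally free group'' in place of ``free group'', this is the main
theorem of Berestovski\u\i\ and Plaut (\cite{BP}, Theorem 1). Here
\textit{locally free} means that all finitely generated subgroups are free, so
their statement follows from Theorem \ref{main} by the Nielsen--Schreier
Theorem.

The proof in \cite{BP} uses the \textit{covering $\mathbb{R}$-tree}
$\overline{X}$ of reduced rectifiable paths from a basepoint, and the group
$\Gamma(X)$ of reduced loops. It rests on the one-dimensionality of rectifiable
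curves and on three results of Curtis and Fort about one-dimensional spaces
(\cite{CF}, \cite{CF1}): a path has a reduced form, this form is unique, and
the fundamental group is locally free. The reduction of rectifiable paths in
Euclidean space is also treated in \cite{HL} and \cite{Le}. It is a delicate
matter, and uniqueness fails for general continuous paths in the plane
(\cite{BCFK}).

We never reduce a path. We begin with a star that has one leg for each path in
$X$ from the basepoint, with the trivial group acting. Whenever two orbits lie
over the same point of $X$, we merge them by adding a free generator to the
group and gluing together copies of the tree. Doing this once, for all fibers
simultaneously, gives everything except completeness. For complete $X$ we
alternate this step with metric completion $\omega_{1}$ times. The group is
free because we only ever add letters to its basis. The whole proof is in
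Section 2, and the only results it quotes about $\mathbb{R}$-trees are the
textbook facts (T1)--(T3) listed there.

Recall that the \textit{valency} of an $\mathbb{R}$-tree $T$ at $p$ is the
number of components of $T\setminus\{p\}$. Up to isometry there is exactly one
complete $\mathbb{R}$-tree $A_{\mathfrak{c}}$ with valency
$\mathfrak{c}=2^{\aleph_{0}}$ at every point (\cite{MNO}). Counting points in
the construction gives:

\begin{corollary}
\label{sep}If $X$ is a complete separable length space with more than one
point, then one may take $T=A_{\mathfrak{c}}$ in Theorem \ref{main}.
\end{corollary}

In \cite{BP}, Theorem 3, the tree $\overline{X}$ is identified with
$A_{\mathfrak{c}}$ under the further hypothesis that $X$ contains a
bi-Lipschitz Sierpi\'nski gasket or carpet at every point.

Our map $T\rightarrow X$ is in general different from
$\overline{X}\rightarrow X$, and we do not reprove the other theorems of
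\cite{BP} about that particular map, such as unique lifting of rectifiable
paths. Section 4 shows that the difference is forced: already for the plane,
unique lifting is incompatible with freeness of the group.

The earlier result closest to our method is due to Chiswell and M\"{u}ller
(\cite{CM}, Theorem 5.4): a free action on an $\mathbb{R}$-tree embeds in a
free transitive action on an $\mathbb{R}$-tree, in general an incomplete one.
Lemma \ref{glue} is a fiberwise version of this for free groups. Its proof is
an instance of the ``graph of actions'' construction (\cite{L}; \cite{G},
Section 4), which comes from Bass--Serre theory (\cite{Se}). Struyve
(\cite{St}, Appendix A) enlarges free groups acting on trees by gluing and
transfinite recursion, in order to obtain transitivity on ends. Azuelos
constructs free transitive actions on complete $\mathbb{R}$-trees from spaces
of functions (\cite{Az}), and filters the universal trees by countable ordinals
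(\cite{Az2}). Without a group, maps from trees onto geodesic spaces were
studied as Lipschitz quotients in \cite{JLPS}.

\section{$\mathbb{R}$-trees over a length space}

We use the following basic facts, which can be found in Chapter 2 of \cite{Ch}.

\begin{enumerate}
\item[(T1)] Two points $p,q$ of an $\mathbb{R}$-tree are joined by a unique
geodesic segment $[p,q]$, and every connected set containing $p$ and $q$
contains $[p,q]$. For any $p,q,r$ there is a point $m\in[q,r]$ with
$[p,q]\cap[p,r]=[p,m]$.

\item[(T2)] The completion of an $\mathbb{R}$-tree is an $\mathbb{R}$-tree. So
is the union of a chain of $\mathbb{R}$-trees with isometric inclusions.

\item[(T3)] Take disjoint $\mathbb{R}$-trees $T_{v}$, indexed by the vertices
of a simplicial tree. For each edge $vw$, identify one point of $T_{v}$ with
one point of $T_{w}$. The result, with its path metric, is an
$\mathbb{R}$-tree. Each $T_{v}$ embeds in it isometrically, and each segment is
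a finite concatenation of segments lying in the trees $T_{v}$.
\end{enumerate}

To obtain (T3) in this form, choose a root and attach the trees $T_{v}$ in
order of distance from it. Each is attached at a single point to the part
already built, which yields an $\mathbb{R}$-tree (\cite{Ch}, Lemma 2.1.13).
Then take the union.

Fix a length space $X$, and write $F(S)$ for the free group with basis $S$.

\begin{definition}
\label{over}A tree over $X$ is a triple $(T,S,\phi)$, where $T$ is an
$\mathbb{R}$-tree with a free isometric action of $F(S)$, and
$\phi:T\rightarrow X$ is a continuous map, constant on orbits, such that
\begin{equation}
L(\phi|_{[p,q]})=d(p,q)\quad\text{for all }p,q\in T. \label{len}
\end{equation}
An extension of it is a tree $(T',S',\phi')$ over $X$ such that $T\subset T'$
isometrically, $S\subset S'$, and both $\phi'$ and the action of
$F(S)\subset F(S')$ restrict on $T$ to the given ones.
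\end{definition}

By (\ref{len}), $\phi$ is $1$-Lipschitz. The union of a chain of extensions is
again a tree over $X$. This follows from (T2) and the fact that any finitely
many points and letters occur together in one member of the chain.

\begin{lemma}
\label{glue}Every tree $(T,S,\phi)$ over $X$ has an extension in which any two
points with the same image in $X$ lie in the same orbit.
\end{lemma}

\begin{proof}
Put $G=F(S)$. Choose a set $A\subset T$ containing exactly one point of each
$G$-orbit, and a subset $B\subset A$ that $\phi$ maps bijectively onto
$\phi(A)$. For $a\in A$ let $b(a)$ be the point of $B$ with
$\phi(b(a))=\phi(a)$. Form $S'$ by adding to $S$ a new letter $t_{a}$ for each
$a\in A\setminus B$, and put $G'=F(S')$. For $a\in B$ put $t_{a}=1$. Let $T'$
be the quotient of $G'\times T$ by the identifications
\begin{align}
(hg,p)&\sim(h,gp) && (h\in G',\ g\in G,\ p\in T), \label{r1}\\
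(h,a)&\sim(ht_{a},b(a)) && (h\in G',\ a\in A\setminus B). \label{r2}
\end{align}
The action $k(h,p)=(kh,p)$ of $G'$ and the invariant map $\phi'(h,p)=\phi(p)$
both descend to $T'$.

We first check that $T'$ is an $\mathbb{R}$-tree. The identifications
(\ref{r1}) leave one copy of the metric space $T$ for each coset $hG$. In the
Cayley tree of $G'$ with respect to $S'$, collapse all edges labelled by
letters of $S$. The result is a simplicial tree whose vertices are the cosets
$hG$, and which has one edge, from $hG$ to $ht_{a}G$, for each $h\in G'$ and
$a\in A\setminus B$. For each such edge, (\ref{r2}) identifies one point of the
copy at $hG$ with one point of the copy at $ht_{a}G$. By (T3), $T'$ is an
$\mathbb{R}$-tree, and $p\mapsto(1,p)$ is an isometric embedding of $T$, which
is $G$-equivariant by (\ref{r1}). Every segment of $T'$ is a finite
concatenation of segments in copies of $T$, and $G'$ permutes the copies
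isometrically. Hence $G'$ acts by isometries and $\phi'$ satisfies (\ref{len}).

Next, every point of $T$ is uniquely of the form $ga$ with $g\in G$ and
$a\in A$, so we may define
\[
\theta:G'\times T\rightarrow G',\qquad\theta(h,ga)=hgt_{a}.
\]
This map respects (\ref{r1}), and it respects (\ref{r2}) because $t_{b(a)}=1$.
It therefore descends to $T'$, where $\theta(kz)=k\theta(z)$ for $k\in G'$ and
$z\in T'$. Thus $kz=z$ forces $k=1$, and the action is free.

Finally, $(h,ga)\sim(hgt_{a},b(a))$, so every $G'$-orbit meets $B$. Since
$\phi$ is injective on $B$, distinct orbits have distinct images in $X$.
\end{proof}

\begin{lemma}
\label{comp}If $X$ is complete, then every tree $(T,S,\phi)$ over $X$ has a
complete extension.
\end{lemma}

\begin{proof}
The completion $\widehat{T}$ is an $\mathbb{R}$-tree by (T2). The action
extends to an isometric action on $\widehat{T}$. Since $X$ is complete, $\phi$
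extends to a $1$-Lipschitz map $\widehat{T}\rightarrow X$ that is constant on
orbits. For $p,q\in\widehat{T}$ the set $T\cup\{p,q\}$ is connected, because
$T$ is connected and dense. By (T1), all interior points of $[p,q]$ lie in $T$.
So (\ref{len}) holds for the subsegments in the interior of $[p,q]$, and by
passing to the limit it holds for $[p,q]$.

Suppose that $g\in F(S)$ fixes $p\in\widehat{T}$. Choose $q\in T$. By (T1),
$[p,q]\cap[p,gq]=[p,m]$ for some $m\in[q,gq]\subset T$. The points $m$ and $gm$
both lie on $[p,gq]$, at the same distance from $p$. Hence $gm=m$, and $g=1$
because the action on $T$ is free.
\end{proof}

Completing may create new orbits in a fiber, and gluing may destroy
completeness. We obtain both properties by alternating the two steps.

\begin{proposition}
\label{ext}Every tree over $X$ has an extension in which each non-empty fiber
is a single orbit, and which is complete if $X$ is complete.
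\end{proposition}

\begin{proof}
If $X$ is not complete, this is Lemma \ref{glue}. Otherwise, let $\omega_{1}$
be the first uncountable ordinal, and define a chain of extensions
$(T_{\alpha},S_{\alpha},\phi_{\alpha})$, $\alpha\leq\omega_{1}$, starting with
the given tree. To pass from $\alpha$ to $\alpha+1$, apply Lemma \ref{comp} and
then Lemma \ref{glue}. At limit ordinals take unions.

A countable set of countable ordinals has a countable supremum, so every
countable subset of $T_{\omega_{1}}$ lies in some $T_{\alpha}$ with
$\alpha<\omega_{1}$. A Cauchy sequence in $T_{\alpha}$ converges in
$T_{\alpha+1}$, and two points of $T_{\alpha}$ with the same image lie in one
orbit of $F(S_{\alpha+1})$. Hence the extension with index $\omega_{1}$ has
both properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\ast\in X$. For each arclength parameterized path $c:[0,L]\rightarrow X$
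starting at $\ast$, take a copy $I_{c}$ of $[0,L]$. Join these intervals at
their initial points to form an $\mathbb{R}$-tree $\Sigma$, and map $\Sigma$ to
$X$ by using $c$ on $I_{c}$. With $S=\emptyset$ this is a tree over $X$, and it
maps onto $X$ because $X$ is a length space. Let $(T,S,\phi)$ be the extension
given by Proposition \ref{ext}, and let $\Gamma=F(S)$. Then $\Gamma$ acts
freely, so it embeds in $\mathrm{Isom}(T)$. Its orbits are the fibers of
$\phi$, and $T$ is complete if $X$ is.

Let $p\in T$, and let $c$ be an arclength parameterized path from $\phi(p)$ to
a point $y\in X$. Preceding $c$ by an arclength parameterized path from $\ast$
to $\phi(p)$, we obtain a leg of $\Sigma$ whose final segment $[u,v]$ has
length $L(c)$ and is mapped by $\phi$ along $c$. Since $\phi(u)=\phi(p)$, we
have $p=gu$ for some $g\in\Gamma$. Then $\phi(gv)=y$ and $d(p,gv)=L(c)$. As
$\phi$ is $1$-Lipschitz, taking the infimum over $c$ gives
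\begin{equation}
d(p,\phi^{-1}(y))=d(\phi(p),y)\quad\text{for all }p\in T,\ y\in X.
\label{dist}
\end{equation}
Therefore $\phi$ is a weak submetry and a metric quotient. If $X$ is geodesic,
we may take $c$ to be a geodesic. The distance on the left of (\ref{dist}) is
then attained, so $\phi$ is a submetry.

If a connected subset of a fiber contains $p$ and $q$, then $\phi$ is constant
on $[p,q]$ by (T1), and $p=q$ by (\ref{len}). Thus $\phi$ is light.
\end{proof}

\section{Separable spaces}

\begin{proof}[Proof of Corollary \ref{sep}]
A separable metric space has at most $\mathfrak{c}$ points, and so at most
$\mathfrak{c}^{\aleph_{0}}=\mathfrak{c}$ paths. Hence the star $\Sigma$ has at
most $\mathfrak{c}$ points. At each $p\in\Sigma$ attach $\mathfrak{c}$ new
intervals by their initial points, and map each of them along a non-constant
arclength parameterized path starting at $\phi(p)$. This gives an extension of
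$\Sigma$, and the proof of Theorem \ref{main} works unchanged if we apply
Proposition \ref{ext} to it instead of $\Sigma$.

The bounds $|T|\leq\mathfrak{c}$ and $|S|\leq\mathfrak{c}$ are preserved by the
constructions in Lemmas \ref{glue} and \ref{comp}, and by unions of at most
$\aleph_{1}\leq\mathfrak{c}$ terms. So the resulting complete tree $T$ has
valency at most $\mathfrak{c}$ everywhere. By (T1), the intervals attached at
$p\in\Sigma$ enter distinct components of $T\setminus\{p\}$, so the valency at
$p$ is exactly $\mathfrak{c}$. Every orbit meets $\Sigma$, so the same holds at
every point, and $T$ is isometric to $A_{\mathfrak{c}}$.
\end{proof}

\section{URL-maps}

This section compares the two constructions and is not used above. A map of
length spaces is called a \textit{URL-map} in \cite{BP} if it preserves the
lengths of rectifiable paths, and every rectifiable path in the target has
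exactly one lift with a prescribed initial point, this lift being rectifiable.
The proof of Theorem \ref{main} shows that lifts of the same length always
exist for our map $\phi$: the segment $[p,gv]$ is one. Their uniqueness cannot
be added to Theorem \ref{main}.

To see this, let $X=\mathbb{R}^{2}$. By Theorem 5(4) of \cite{BP}, any URL-map
from an $\mathbb{R}$-tree onto $X$ is, up to an isometry of the domain, the
endpoint map $\overline{X}\rightarrow X$. By Theorem 10 of \cite{BP}, the group
$\Gamma(X)$ is not free. Suppose that $\phi:T\rightarrow X$ as in Theorem
\ref{main} were a URL-map, and identify it with the endpoint map. By uniqueness
of lifts, an isometry $g$ of $T$ with $\phi\circ g=\phi$ is determined by its
value at one point. Both $\Gamma$ and $\Gamma(X)$ consist of such isometries
and are transitive on each fiber. Hence $\Gamma=\Gamma(X)$, which contradicts
the freeness of $\Gamma$.

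\end{document}
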